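# Mott lobes of impurities in a BEC vortex lattice from a mapping to a superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many Mott lobes are lost by bosonic impurities bound in the vortex lattice of a condensate with many bosons per vortex, $N_b\gg1$. We prove that the on-site energy of the occupation-dependent Hubbard model converges, at any impurity coupling, to the Ginzburg-Landau energy of a superconducting island in a magnetic field. For all repulsive couplings, a run of order $\sqrt{N_b}$ consecutive lobes is missing. Below a sharp threshold in $m_ag_a/m_bg_{ab}$ the run begins at unit filling. Above it, the first lobe survives and the run lies between surviving lobes.

---

The core of a quantized vortex is a natural trap for foreign particles. Trapped tracers reveal vortex lines in liquid helium [1], and the first vortices in an atomic Bose-Einstein condensate (BEC) had cores filled by a second component [2]. Later work has examined the spectrum of one atom in a core [3], and the shape and motion of cores holding many [4–6].

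Johnson *et al.* [7] used a lattice of such traps to build a Hubbard model with occupation-dependent parameters. They found numerically, for one example with ten bosons per vortex, that attraction mediated by the BEC removes the $n=1$ Mott lobe. Subsequent studies at weak coupling added vibrations of the lattice, which shift and resize the lobes and modify the hopping [8,9]. Lobes can also be removed by multi-body interactions in optical lattices [10]. To our knowledge, neither the number of lobes lost in a vortex lattice nor the threshold for losing the first at strong coupling has been determined.

In this Letter, we obtain both for the energy functional of Ref. [7], in the limit of many bosons per vortex. The number of missing lobes grows without bound, whatever the impurity couplings.

Our main tool is a mapping in which the condensate wavefunction becomes a vector potential. Van Schaeybroeck noticed such a correspondence for the flat interface between two segregated condensates [11]. We establish it for a vortex core holding a given number of atoms, with an error bound that is uniform in that number. Proofs are in the Supplemental Material.

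*System.—* Impurities $a$ and bosons $b$ have masses $m_a,m_b$ and repulsive two-dimensional couplings $g_a,g_b,g_{ab}$, and rotate at frequency $\Omega$. On the triangular lattice of vortices $\mathbf R$, the model of Ref. [7] is

$$\hat H=\sum_{\mathbf R}E_{\hat n_{\mathbf R}}+\sum_{\langle\mathbf R'\mathbf R\rangle}\hat a^\dagger_{\mathbf R'}J^{\hat n_{\mathbf R'}\hat n_{\mathbf R}}_{\mathbf R'\mathbf R}\hat a_{\mathbf R}.\tag{1}$$

The on-site energy $E_n=n\epsilon_n$ is calculated in a circular cell of radius $\ell=\sqrt{\hbar/m_b\Omega}$ containing $N_b$ bosons. We set $\hbar=m_b=\ell=1$ and write $\alpha=m_b/m_a$, $g=g_{ab}$ and $\Gamma=g_bN_b$. Then

$$E_n=\inf_{w,\psi}\Big\{N_bD[\psi]+n\int\Big(\frac\alpha2w'^2+gN_b\psi^2w^2+\frac{g_a}2(n-1)w^4\Big)\Big\},\tag{2}$$

$$D[\psi]=F[\psi]-\min F,\qquad F[\psi]=\frac12\int_{r<1}\Big(\psi'^2+\frac{\psi^2}{r^2}+\Gamma\psi^4\Big).\tag{3}$$

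Integrals with no stated measure are over area, and primes denote radial derivatives. The impurity wavefunction $w(r)$ is normalized in the plane and the BEC wavefunction $\psi(r)e^{i\phi}$ in the cell. As in Ref. [7], $0\le\psi\le\psi(1)$, and $\psi(r)=\psi(1)$ for $r>1$.

The $n$th lobe is *present* if it has a base on the zero-hopping axis. This means that $m=n$ is the unique minimizer of $E_m-\mu_am$ for an interval of chemical potentials $\mu_a$. The lobe is therefore missing whenever $(n,E_n)$ lies above a chord joining a smaller and a larger occupation.

We fix any $\alpha,g_a,g>0$ and $\Gamma\ge0$, and let $N_b$ grow. This is the mean-field limit of the BEC, at a fixed ratio of healing length to lattice spacing. Throughout, $C$ denotes positive constants that depend only on these four parameters.

*Small occupations.—* The empty core has a profile $\psi_0(r)\simeq cr$ near its center. We define the frequency of the resulting harmonic well and a coupling ratio,

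$$\omega=c\sqrt{2\alpha gN_b},\qquad q=\frac{2m_ag_a}{m_bg_{ab}}=\frac{2g_a}{\alpha g}.\tag{4}$$

A linear profile is also the azimuthal vector potential $A$ of a uniform magnetic field. The impurities expel the condensate as a superconductor expels flux. To make this precise, consider the Ginzburg-Landau (GL) functional

$$G_p=\int\Big[u'^2+A^2u^2+\frac p4u^4+(B-1)^2\Big],\qquad B=A'+\frac Ar,\tag{5}$$

whose GL parameter is $\kappa=\sqrt{p/2}$. Let $e(s,p)$ be the minimum of $G_p/s$ over radial fields with $\int u^2=s$, and put $e_n=e\big(2gn,\,q(1-1/n)\big)$. We prove (Sec. III) that

$$\Big|\frac{\epsilon_n}{\omega e_n}-1\Big|\le C\Big(\frac n{\sqrt{N_b}}\Big)^{1/3}\qquad\text{for }1\le n\le\sqrt{N_b}/C.\tag{6}$$

The numbers $e_n$ depend only on $g$ and $q$. They include the deformation of the core to all orders.

The boundary $p=1$ between type I and type II superconductors is exactly solvable. At any coupling strength, $e_n-1$ has the sign of $q(1-1/n)-1$ and vanishes with it. On the type I side, $q(1-1/n)\le1$, we find (Sec. II)

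$$\frac{N_T+qg(n-1)}{N_T+gn}\le e_n^2\le\Big[1+\frac{qg(n-1)}{4\pi}\Big]\Big[1-\frac{gn}{4\pi+4gn\ln\frac43}\Big],\tag{7}$$

where $N_T\approx11.70$ is the squared norm of the Townes soliton. For all $g$ and $q$ we also prove that

$$\liminf_{n\to\infty}e_n\ge\sqrt q,\qquad e_n>e_1\ \text{ whenever }n\ge2\text{ and }e_n<\sqrt q.\tag{8}$$

*Large occupations.—* When $n$ is of order $\sqrt{N_b}$, the impurities clear a disc of bosons. Let $D_R$ be the minimum of $D[\psi]$ over profiles that vanish for $r\le R$. The cost per unit area is $P(R)=D_R/\pi R^2$. It tends to $2c^2$ as $R\to0$, dips below this value, and diverges as $R\to1$ (Sec. IV). Hence

$$P_*=\min_{0<R<1}P(R)=2c^2\theta^2,\qquad0<\theta<1.\tag{9}$$

Let $R_-$ and $R_+$ be the smallest and largest minimizers. The numbers $\theta$ and $R_\pm$ depend only on $\Gamma$, so they are properties of the BEC alone. If $n/\sqrt{N_b}\to x>0$, then

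$$\frac{E_n}{N_b}\to\Phi(x)=\min_R\Big[\frac{g_ax^2}{2\pi R^2}+D_R\Big].\tag{10}$$

The lowest energy per impurity on this scale is $\sqrt{2g_aP_*N_b}=\lambda\omega$, where $\lambda=\theta\sqrt q$.

*Phase diagram.—* Because $\theta<1$, these large clusters are cheaper per atom than any cluster with $1\ll n\ll\sqrt{N_b}$. Define

$$n_\pm=\pi R_\pm^2\sqrt{\frac{2P_*N_b}{g_a}},\qquad q_c=\frac{e_1^2}{\theta^2}.\tag{11}$$

Here $e_1$ depends only on $g$. Let $n_c$ be the largest integer $n\ge0$ that minimizes $n(e_n-\lambda)$, taken as zero at $n=0$. By Eq. (8), $n_c$ is finite, and it does not depend on $N_b$.

Our main result is the following (Sec. V). For any $0<\delta<1$ and all sufficiently large $N_b$:

**(i)** Every Mott lobe with $n_c<n\le(1-\delta)n_-$ is missing.

**(ii)** Some lobe with $(1-\delta)n_-<n<(1+\delta)n_+$ is present. So is the lobe $n_c$, if $n_c\ge1$ is the only minimizer of $n(e_n-\lambda)$.

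**(iii)** If $q<q_c$, then $n_c=0$, so all lobes up to $(1-\delta)n_-$ are missing. If $q>q_c$, the $n=1$ lobe is present.

The missing run thus has length of order $\sqrt{N_b}$, and for $q\neq q_c$ the first lobe never disappears alone. Equation (7) gives an explicit sufficient condition for $q<q_c$. In physical units it reads

$$\frac{\hbar^2}{2m_ag_a}\ge\frac{\hbar^2}{m_bg_{ab}}+\frac1{N_T}.\tag{12}$$

For example, Ref. [7] used $\alpha=1$, $g_a=1.1$, $g=6$ and $\Gamma=10$. These give $q\approx0.37$ and $0.66<e_1^2<0.70$. When $N_b$ is made large at these couplings, the one missing lobe found there is joined by all lobes up to order $\sqrt{N_b}$.

*Hopping.—* The absence of these Mott states does not rest on a Gutzwiller ansatz. Consider Eq. (1) on a finite lattice, with hopping amplitudes of modulus at most $J$ and arbitrary phases and occupation dependence. Take any grand-canonical ground state whose mean filling is an integer $n$ in the range (i). We show in Sec. V that the expected fraction of sites holding exactly $n$ impurities is at most $C_\delta J/\omega$, where $C_\delta$ may also depend on $\delta$. This is small when $J\ll\omega$, as a single-band model already requires.

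*Discussion.—* The threshold $q_c$ compares $m_ag_a$ with $m_bg_{ab}$. It differs from the Thomas-Fermi estimate $g_{ab}>\sqrt{g_ag_b/2}$ for the onset of attraction [7], which every choice of couplings satisfies in our limit. The reason is that a few impurities occupy a region of width $\sim N_b^{-1/4}$, far below the healing length, where kinetic energy governs the response of the BEC.

Nor is the sign of the on-site interaction a sufficient guide. For $e_1^2<q<q_c$, Eq. (8) shows that the interaction is repulsive at each fixed occupation, yet the first lobe is missing.

Our statements concern the functional (2), which neglects on-site correlations and fixes the number of bosons in each cell. Letting bosons redistribute adds competing states, including bulk phase separation. This cannot restore a missing uniform Mott state, but it may make a surviving one metastable. We have not quantified how large $N_b$ must be, so we make no claim at $N_b=10$. We have also not proved that $R_-=R_+$, or treated the borderline case $q=q_c$ in (iii).

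---

# Supplemental Material

Section I collects estimates for the condensate in one cell. Section II treats the GL problem and proves Eqs. (7) and (8). We derive the mapping (6) in Sec. III and the large-occupation limit in Sec. IV. Section V combines them to obtain the phase diagram.

## I. The condensate in a single cell

### A. The empty core

First drop the constraint $\psi\le\psi(1)$. The functional $F$ has a normalized minimizer $\psi_0$, positive on $(0,1]$, which satisfies

$$(r\psi_0')'=r\psi_0\,(r^{-2}+2\Gamma\psi_0^2-2\mu_b),\qquad\psi_0'(1)=0,\tag{S1}$$

$$\psi_0=cr\,[1-\mu_br^2/4+O(r^4)],\qquad c>0,\quad\mu_b>0.\tag{S2}$$

Suppose $\psi_0'<0$ on a maximal interval, so that $\psi_0'$ vanishes at both ends. The bracket in Eq. (S1) is nonpositive at the left end and decreases along the interval. Then $r\psi_0'$ cannot return to zero, a contradiction. So $\psi_0$ is nondecreasing and obeys the constraint.

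It follows that the bracket is nonpositive at $r=1$, and hence $\Gamma\psi_0^2<\mu_b$ everywhere. Therefore $[r^3(\psi_0/r)']'=2r^2(\Gamma\psi_0^2-\mu_b)\psi_0<0$, which gives

$$\psi_0(1)\,r\le\psi_0(r)\le cr.\tag{S3}$$

### B. Deformations

We use the factorization $\psi=\psi_0v$ of Lassoued and Mironescu [12]. For normalized $\psi$, integration by parts with Eq. (S1) gives

$$D[\psi]=\frac12\int_{r<1}\psi_0^2v'^2+\frac\Gamma2\int_{r<1}(\psi^2-\psi_0^2)^2.\tag{S4}$$

By the Cauchy-Schwarz inequality,

$$|v(1)-v(r)|^2\le\frac{K(r)D[\psi]}\pi,\qquad K(r)=\int_r^1\frac{dt}{t\psi_0(t)^2}\le\frac C{r^2}.\tag{S5}$$

Thus $|\psi-v(1)\psi_0|\le C\sqrt D$ throughout the cell. Comparing norms gives $|v(1)-1|\le C\sqrt D$, and so

$$|v(r)-1|\le C\sqrt{D[\psi]}/r.\tag{S6}$$

For trial states, take a nondecreasing $v$ with $0\le v\le1$ and $1-v\le\beta/r^2$, where $\beta$ is small. Equation (S3) gives $0\le\psi_0^2(1-v^2)\le2c^2\beta$. The normalized multiple $\psi$ of $\psi_0v$ is admissible and has $|\psi^2-\psi_0^2|\le C\beta$. Hence

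$$\psi^2\le(1+C\beta)\psi_0^2v^2,\qquad D[\psi]\le\frac{1+C\beta}2\int_{r<1}\psi_0^2v'^2+C\beta^2.\tag{S7}$$

### C. Monotone profiles

Symmetric decreasing rearrangement preserves the distribution of a function and does not increase its gradient energy. It also does not decrease the integral of a product of two nonnegative functions [13].

Apply it to $|w|$ and to $\psi(1)-\psi$, which is nonnegative and vanishes outside the cell. Since $\psi(1)^2-\psi^2$ is an increasing function of $\psi(1)-\psi$, the overlap $\int\psi^2w^2$ does not increase. The same holds for $\int\psi^2/r^2$, as is seen by truncating $r^{-2}$ and taking a limit. In Eq. (2) we may therefore take $w\ge0$ nonincreasing and $\psi$ nondecreasing.

## II. The superconducting island

### A. Minimizers

Write $A=rv/2$, with $v(\infty)=1$, and $h=1-B$. Then

$$rh^2=\tfrac14r^3v'^2+\tfrac12[r^2(1-v)^2]'.$$

When $\int r^2v'^2$ is finite, Cauchy-Schwarz shows that $r(1-v)$ vanishes at zero and at infinity. Thus $G_p=T+pI/4+S$, where

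$$T=\int u'^2,\quad I=\int u^4,\quad M=\int h^2=\frac14\int r^2v'^2,\quad S=M+\int A^2u^2.\tag{S8}$$

Along a minimizing sequence we may take $u\ge0$ and $0\le v\le1$. The bound on $M$ gives $1-v=O(1/r)$ uniformly, so $\int r^2u^2$ is bounded. A subsequence of $u$ then converges in $L^2$ and $L^4$, while $v$ converges locally uniformly on $(0,\infty)$. The limit is a minimizer, by lower semicontinuity.

A minimizer is smooth and satisfies, for some multiplier $\nu$,

$$-u''-u'/r+(A^2+pu^2/2)u=\nu u,\qquad(r^3v')'=r^3u^2v.\tag{S9}$$

The second equation is equivalent to $B'=Au^2$. Finite energy requires $r^3v'\to0$ at the origin, so $v$ and $A$ increase. By rearrangement we can take $u$ nonincreasing. It is positive, and $u$ and $u'$ decay at least exponentially because $A\sim r/2$.

The function $r^3v'$ increases to a finite limit $2\beta_0$. So $1-v\le\beta_0/r^2$ and $r^2(1-v)\to\beta_0$. Integration by parts gives $S=\frac\pi2\lim r^3vv'=\pi\beta_0$. Also $\int_{r<R}h=\pi R^2[1-v(R)]$.

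Finally, the dilation $u(r)\to u(r/\sigma)/\sigma$, $v(r)\to v(r/\sigma)$ turns $G_p$ into $(T+pI/4)/\sigma^2+\sigma^2S$. This must be stationary at $\sigma=1$. Altogether, with $e=e(s,p)$,

$$1-v\le\frac S{\pi r^2},\qquad\int h=S=\frac{se}2.\tag{S10}$$

### B. Self-duality and bounds

For $0<t\le1$, completing squares in the manner of Bogomolny [14] gives

$$t^2T+\frac{t^2}4I+S=ts+\int\Big[(tu'+Au)^2+\Big(h-\frac t2u^2\Big)^2\Big].\tag{S11}$$

Here we used $-\int A(u^2)'=\int(1-h)u^2$.

At $t=1$ both squares vanish if $u'=-Au$ and $(rA)'=r(1-u^2/2)$. Solve these equations from $A(0)=0$ and $u(0)=u_0\in(0,\sqrt2)$. The solution obeys $(1-u_0^2/2)r/2\le A\le r/2$, so $u$ has Gaussian decay and $v\to1$. Its mass $s$ is continuous in $u_0$. It tends to zero as $u_0\to0$, and to infinity as $u_0\to\sqrt2$, where the solution becomes constant.

Every $s>0$ therefore occurs, and $e(s,1)=1$. Since $I>0$, it follows that $e<1$ for $p<1$, and $1<e\le p$ for $p>1$.

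For the lower bound in Eq. (7) we use the sharp Gagliardo-Nirenberg inequality $I\le2sT/N_T$ [15]. Here $N_T=\int f^2$, where $f$ is the positive decaying solution of $\nabla^2f=f-f^3$ in the plane. We split the gradient term, as is done for a fixed magnetic field in Ref. [16]. For $p\le1$ choose

$$t^2=\frac{2N_T+ps}{2N_T+s}.$$

Then $(1-t^2)T\ge(t^2-p)I/4$, so $G_p$ is at least the left side of Eq. (S11). Thus $e\ge t$. Inserting $s=2gn$ and $ps=2qg(n-1)$ gives the claim. These estimates also show that $1/C\le e_n\le C$ for all $n$.

For the upper bound take $u^2=(s/\pi)e^{-r^2}$ and $A=r/2-\zeta(1-e^{-r^2})/r$. Then

$$T=s,\qquad I=\frac{s^2}{2\pi},\qquad S=\frac s4-\frac{\zeta s}2+\zeta^2\Big(2\pi+s\ln\frac43\Big).$$

Optimizing the dilation gives $e^2\le4(T+pI/4)S/s^2$. Optimizing $\zeta$ completes the proof of Eq. (7).

Now let $n\to\infty$, so that $s\to\infty$ and $p\to q$. For a minimizer, choose $R$ with $A(R)=s^{1/4}$. Since $G_p\le Cs$, the mass outside $R$ is at most $C\sqrt s$. Cauchy-Schwarz on the disc gives

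$$I\ge[1-o(1)]\frac{s^2}{\pi R^2},\qquad M\ge\pi(R-2s^{1/4})^2.$$

The first inequality forces $R\ge\sqrt s/C$. Therefore

$$G_p\ge[1-o(1)]\Big(\frac{qs^2}{4\pi R^2}+\pi R^2\Big)\ge[1-o(1)]\sqrt q\,s,$$

which is the first part of Eq. (8).

### C. The expelled field of a type I island

We next show that a minimizer with $0\le p<1$ satisfies

$$M\le e^2I/4.\tag{S12}$$

The idea is that the expelled field $h$ is more spread out than the density $u^2$.

Put $z=-u'/u$ and $y=z/A\ge0$. The first of Eqs. (S9) becomes

$$(rz)'/r=Ay'+By=A^2(y^2-1)+\nu-pu^2/2.\tag{S13}$$

Define $Q=rA^2u^2y'$. Differentiating Eq. (S13) and using $B'=Au^2$ gives

$$Q'=rA^2u^2W,\qquad W=2A'(y^2-1)-(1-p)yu^2.\tag{S14}$$

We have $Q(0)=0$. Equation (S13) and the decay of $u$ and $u'$ give $Q(\infty)=0$. The argument has four steps.

*First, $y\ge1$.* Wherever $y<1$ we have $Q'<0$. Suppose $y(r_0)<1$. If $Q(r_0)\le0$, then $y$ and $Q$ decrease for all larger $r$, contradicting $Q(\infty)=0$. If $Q(r_0)>0$, then $y<1$ and $Q\ge Q(r_0)$ for all smaller $r$, contradicting $Q(0)=0$.

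*Second, $A'/u^2$ increases.* Equation (S13) at the origin gives $\nu-pu(0)^2/2=B(0)y(0)>0$. Since $y\ge1$ and $u$ decreases, the right side of Eq. (S13) is positive, and $rz$ increases. Using $A''=B'-v'/2$, we have

$$u^2(A'/u^2)'=Au^2+2zA'-v'/2.$$

Where $2rz\ge1$ this is positive, because $2zA'\ge A'/r\ge v'/2$. Where $2rz<1$, the function $tu(t)^2$ increases on $(0,r)$. Then

$$r^3v'=\int_0^rt^3u^2v\,dt\le r^4u^2v/3,$$

so $v'/2\le Au^2/3$ and the expression is again positive.

*Third, $y$ is nonincreasing.* Suppose $Q>0$ on a maximal interval. There $y$ increases, so by the first two steps

$$\frac W{yu^2}=\frac{2A'}{u^2}\Big(y-\frac1y\Big)-(1-p)$$

increases too. Thus $Q'$ cannot pass from positive to negative values. This is impossible, since $Q$ vanishes at both ends.

*Fourth, $h/u^2$ is nondecreasing.* By the third step,

$$h(r)=\int_r^\infty Au^2\,dt=\int_r^\infty\frac{-(u^2)'}{2y}\,dt\ge\frac{u(r)^2}{2y(r)}.$$

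Hence $(h/u^2)'=A(2yh/u^2-1)\ge0$.

By Eq. (S10), $\rho_1=u^2/s$ and $\rho_2=h/S$ are probability densities. Their sum decreases with $r$. Their difference has zero integral and changes sign at most once, from positive to negative. So $\int(\rho_1-\rho_2)(\rho_1+\rho_2)\ge0$, that is, $M/S^2\le I/s^2$. With $S=se/2$ this is Eq. (S12).

### D. Comparison with a single impurity

Let $n\ge2$ and $e_n<\sqrt q$. If $q(1-1/n)\ge1$, then $e_n\ge1>e_1$ and we are done.

Otherwise, extend $e_m$ to real $m\in[1,n]$, where $p<1$ throughout. Let $(u,v)$ be a minimizer at $m_0$, with mass $s$. The trial pair $(\sqrt{m/m_0}\,u,v)$ gives

$$e_m\le e_{m_0}+\frac{m-m_0}{m_0s}\Big(\frac{qI}4-\frac{m_0}mM\Big).\tag{S15}$$

Both $M$ and $I\le2sT/N_T$ are bounded on $[1,n]$. So $e_m$ is continuous and attains its minimum at some $m_0$.

At this point $e_{m_0}^2<q$, and Eq. (S12) gives $qI/4>M$. If $m_0>1$, Eq. (S15) yields a lower value just below $m_0$. The minimum is therefore attained only at $m_0=1$. This proves the second part of Eq. (8).

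## III. Deriving the mapping

In Eqs. (2) and (S4), replace $\psi_0$ by $cr$ on the whole plane and drop the term in $\Gamma$. This defines

$$\mathcal L[w,v]=\frac{N_bc^2}2\int r^2v'^2+n\int\Big[\frac\alpha2w'^2+gN_bc^2r^2v^2w^2+\frac{g_a}2(n-1)w^4\Big],$$

with $\int w^2=1$ and $v(\infty)=1$. Measure lengths in units of $L=\sqrt{\alpha/2\omega}$ and set $u^2=2gnL^2w^2$. Direct substitution gives $\mathcal L=(\omega/2g)G_p$, with $s=2gn$ and $p=q(1-1/n)$. Hence $\min\mathcal L=n\omega e_n$.

We now compare this value with $E_n$ when $\tau=n/\sqrt{N_b}$ is small.

*Upper bound.* Take the minimizer of $\mathcal L$. By Eq. (S10) it has $1-v\le\beta/r^2$, with $\beta=SL^2/\pi\le C\tau$. Equations (S3) and (S7) then give

$$E_n\le(1+C\tau)n\omega e_n+CN_b\tau^2\le(1+C\tau)n\omega e_n,$$

with a larger constant in the last expression. In particular, $E_n\le C\tau N_b$.

*Lower bound.* Take any monotone pair $(w,\psi)$ whose energy $\mathcal E$ in Eq. (2) is at most $C\tau N_b$. Write $\psi=\psi_0v$ and put $\rho=\tau^{1/6}$.

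Since $D[\psi]\le C\tau$, Eq. (S6) gives $|v-1|\le C\tau^{1/3}$ for $\rho/2\le r\le1$. Thus $\psi\ge\rho/C$ for all $r\ge\rho/2$. The inter-species energy then implies

$$\int_{r>\rho/2}w^2\le C\tau/\rho^2=C\tau^{2/3}.$$

Let $\tilde w=\max\{w-w(\rho),0\}$. Because $w$ is nonincreasing, $\int(w-\tilde w)^2\le\frac43\int_{r>\rho/2}w^2$. So $\|\tilde w\|\ge1-C\tau^{1/3}$.

Let $\tilde v=v/v(\rho)$ for $r<\rho$, and $\tilde v=1$ beyond. For this pair, every integrand in $\mathcal L$ is supported in $r\le\rho$. There $\tilde w\le w$, $|\tilde w'|\le|w'|$ and, by Eq. (S2), $cr\le(1+C\tau^{1/3})\psi_0$. All terms in Eqs. (2) and (S4) are nonnegative, so comparing term by term gives

$$n\omega e_n\le\mathcal L\big[\tilde w/\|\tilde w\|,\tilde v\big]\le(1+C\tau^{1/3})\,\mathcal E.$$

Taking the infimum over $(w,\psi)$ proves Eq. (6).

## IV. Cores with many impurities

### A. The cost of an empty disc

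Profiles with bounded $F$ are uniformly bounded, and have subsequences converging uniformly away from the origin. It follows that $D_R$ is attained and is lower semicontinuous in $R$. It is positive by Eq. (S5). It diverges as $R\to1$, because $1=\int\psi^2\le C(1-R)^2\int\psi'^2$ for $R\ge1/2$.

For small $R$, Eq. (S2) gives

$$K(R)=\frac1{2c^2R^2}\big[1+\mu_bR^2\ln(1/R)+O(R^2)\big].$$

Use $v=\max\{1-K(r)/K(R),0\}$ in Eq. (S7). It has $\beta\le CR^2$ and $\frac12\int\psi_0^2v'^2=\pi/K(R)$, so

$$P(R)\le2c^2\big[1-\mu_bR^2\ln(1/R)+CR^2\big].\tag{S16}$$

Conversely, Eq. (S5) gives $D_R\ge\pi v(1)^2/K(R)$ for the minimizer, and $v(1)\to1$ by Eq. (S6). Hence $P(R)\to2c^2$.

The logarithm in Eq. (S16) makes $P(R)<2c^2$ for small $R$. So $P$ attains a positive minimum below $2c^2$, on a compact subset of $(0,1)$. This proves Eq. (9).

### B. The limiting energy

Let $n/\sqrt{N_b}\to x>0$. For an upper bound, take $\psi$ attaining $D_R$. Take a fixed smooth $w$ supported in $r<R$, with $\int w^4$ arbitrarily close to $1/\pi R^2$. The inter-species energy vanishes, and the impurity kinetic energy is $O(n)=o(N_b)$. Thus $\limsup E_n/N_b\le\Phi(x)$.

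For a lower bound, take a monotone pair with energy $O(N_b)$. Choose $R$ with $\psi(R)=N_b^{-1/6}$, which is possible since $\psi(0)=0$ and $\psi(1)\ge\pi^{-1/2}$. Outside $R$ the impurities feel a potential of at least $gN_b^{2/3}$. The weight of $w^2$ there is therefore $O(N_b^{-1/6})$, and

$$\int w^4\ge\frac{1-o(1)}{\pi R^2}.$$

The function $\max\{\psi-N_b^{-1/6},0\}$ vanishes for $r\le R$, has norm $1-o(1)$, and has no larger $F$ than $\psi$. Normalizing it shows that $D[\psi]\ge D_R-o(1)$. This proves Eq. (10).

The function $\Phi$ is concave in $x^2$, hence continuous for $x>0$. Since Eq. (10) holds along every sequence, the convergence is uniform on compact sets of $x>0$.

The same choice of $R$ controls all larger $n$. At least half the weight of $w^2$ lies either outside $R$ or inside the cell, so

$$\epsilon_n\ge\min\big\{gN_b^{2/3}/2,\ g_a(n-1)/8\pi\big\}.\tag{S17}$$

Finally, the inequality of arithmetic and geometric means gives $\Phi(x)/x\ge\sqrt{2g_aP_*}$. Equality holds exactly when $x=\pi R^2\sqrt{2P_*/g_a}$ for a minimizer $R$ of $P$.

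Let $\mathcal W$ be the interval $\big((1-\delta)n_-,(1+\delta)n_+\big)$. For each fixed $\eta>0$, we have shown the following as $N_b\to\infty$.

- **(a)** $\epsilon_n/\omega\ge\lambda-o(1)$, uniformly for $n\ge\eta\sqrt{N_b}$.
- **(b)** For such $n$ outside $\mathcal W$, $\epsilon_n/\omega$ exceeds $\lambda$ by a fixed positive amount.
- **(c)** $\epsilon_m/\omega\to\lambda$, where $m$ is the integer nearest to $n_-$.

## V. Phase diagram

### A. Missing lobes

By the definition of $n_c$, the slope

$$\sigma_n=\frac{ne_n-n_ce_{n_c}}{n-n_c}$$

exceeds $\lambda$ for every $n>n_c$. Equation (8) gives $\liminf\sigma_n\ge\sqrt q>\lambda$. Hence $\inf_{n>n_c}\sigma_n>\lambda$.

For $n_c<n\le\eta\sqrt{N_b}$, Eq. (6) and the bound $n/(n-n_c)\le n_c+1$ give

$$\frac{E_n-E_{n_c}}{\omega(n-n_c)}\ge\sigma_n-C\eta^{1/3}.$$

Fix a small $\eta$, and use (b) for larger $n$. We obtain a number $d>0$, independent of $N_b$, such that for large $N_b$

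$$E_n-E_{n_c}\ge(\lambda+2d)\,\omega\,(n-n_c)\qquad\text{for all }n>n_c,\ n\notin\mathcal W.\tag{S18}$$

On the other hand, (c) gives

$$E_m-E_{n_c}\le(\lambda+d)\,\omega\,(m-n_c).\tag{S19}$$

Each $n$ with $n_c<n\le(1-\delta)n_-$ therefore lies above the chord from $n_c$ to $m$, by at least

$$\Delta_n=d\,\omega\,(n-n_c)\ge\frac{d\,\omega\,n}{n_c+1}.\tag{S20}$$

This proves (i).

### B. Surviving lobes and the threshold

Let $\lambda+3d/2<\mu_a/\omega<\lambda+2d$. By Eq. (S19), $E_m-\mu_am$ is negative and of order $N_b$. By Eq. (S18) and $E_n\ge0$, every $n\notin\mathcal W$ has $E_n-\mu_an\ge-\mu_an_c$, which is at worst of order $-\sqrt{N_b}$.

All minimizers thus lie among the finitely many integers in $\mathcal W$. One of them is the unique minimizer on a subinterval of $\mu_a$. This proves the first part of (ii).

Next, suppose $k\ge1$ is the unique minimizer of $n(e_n-\lambda')$ for some $\lambda'<\lambda$. By (a) and Eqs. (6) and (8), there is a fixed $n_0$ such that, for large $N_b$, $\epsilon_n/\omega>(\lambda+\lambda')/2$ for all $n>n_0$. For $\mu_a$ near $\lambda'\omega$, these occupations cost more than an empty site. For the remaining, finitely many, occupations, $E_n/\omega\to ne_n$. So the $k$th lobe is present.

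Taking $k=n_c$ and $\lambda'$ just below $\lambda$ completes (ii).

If $q<q_c$, then $e_1>\lambda$. By Eq. (8), each $e_n$ with $n\ge2$ either exceeds $e_1$ or is at least $\sqrt q$. In both cases $e_n>\lambda$, so $n_c=0$.

If $q>q_c$, then $e_1<\lambda<\sqrt q$, and Eq. (8) gives $\inf_{n\ge2}e_n>e_1$. The argument above applies with $k=1$ and $\lambda'$ just above $e_1$. This proves (iii).

Condition (12) is the inequality $q\le N_T/(N_T+g)$. By Eqs. (7) and (9), it implies $q\le e_1^2<q_c$.

### C. Finite hopping

Replace the hopping amplitudes by $J$, and the Fock-basis coefficients of a state by their moduli. This cannot reduce the modulus of the hopping energy. Each site has six neighbors, and

$$\hat a^\dagger_{\mathbf R'}\hat a_{\mathbf R}+\hat a^\dagger_{\mathbf R}\hat a_{\mathbf R'}\le\hat n_{\mathbf R}+\hat n_{\mathbf R'}.$$

The hopping energy per site is therefore at least $-6J\bar n$, where $\bar n$ is the mean filling.

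Put $X_k=E_k-\mu_ak-\inf_j(E_j-\mu_aj)\ge0$. Uniform Fock states have zero hopping energy. Comparing with them shows that, in a ground state, the site average of $\langle X_{\hat n_{\mathbf R}}\rangle$ is at most $6J\bar n$.

For $n$ in the range (i), Eq. (S20) gives $X_n\ge\Delta_n$ at every $\mu_a$. If $\bar n=n$, the expected fraction of sites with occupation $n$ is thus at most $6(n_c+1)J/(d\omega)$, as stated in the main text.
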